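\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\slt}{\widehat{\mathfrak{sl}}_2}
\newcommand{\heis}{\widetilde{\mathfrak H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[A short proof for the $\slt$ coinvariants]
{A short proof of the fermionic formula for the $\slt$ spaces of coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the recursion theorem for pairs of rigged
partitions due to Feigin, Kedem, Loktev, Miwa and Mukhin. The recursion
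comes from one bijection on single rigged partitions, applied twice.
The proof keeps track of the degree, so that the fermionic character
formulas for the coinvariants follow without passing to dual spaces.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Coinvariants of $\slt$}
If $L$ is a module over a Lie algebra and $\mathfrak a$ is a subalgebra,
one calls $L/\mathfrak aL$ a space of coinvariants. Feigin, Kedem,
Loktev, Miwa and Mukhin \cite{FKLMM1,FKLMM2,FKLMM3} studied such spaces
for the integrable irreducible $\slt$-module $L_{k,l}$ of level $k\ge1$
and highest weight $l$. For $M,N\ge0$ let $\mathfrak a^{(M,N)}$ be the
subalgebra generated by $e_i$ $(i\ge M)$ and $f_i$ $(i\ge N)$. They found
the dimension of $L_{k,l}/\mathfrak a^{(M,N)}L_{k,l}$ in \cite{FKLMM2},
and a fermionic formula for its character
$\chi^{(M,N)}_{k,l}={\rm trace}\,q^dz^{h_0}$ in \cite{FKLMM3}.

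The main theorem behind this formula is a recursion for sets of rigged
partitions \cite[Theorem 2.2.1]{FKLMM3}, whose proof fills Sections 4--6
of that paper. Here we give a short proof of a graded form of this
theorem, and deduce the character formulas from it. Different formulas for
$\chi^{(M,N)}_{k,l}$, in terms of restricted Kostka polynomials, were
later obtained from fusion products \cite{FJKLM,FJLM}. We know of no later
proof of the recursion theorem itself.

\subsection{Heisenberg modules and their characters}
Let $\heis$ be the Lie algebra with basis $e_i,f_i,h_i$ $(i\in\Z)$ whose
only nonzero brackets are $[e_i,f_j]=-[f_j,e_i]=h_{i+j}$. Give
$e_i,f_i,h_i$ the degrees $(1,0,i)$, $(0,1,i)$, $(1,1,i)$, and write
$e(z)=\sum_ie_iz^i$, and so on. Throughout, $\bl=(l_1,l_2,l_3)$ is a
triple of integers with $0\le l_3\le\min(l_1,l_2)$ and $l_1,l_2\le k$.
The $\heis$-module $W_k[\bl]$ is generated by a vector $v$ subject to
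\[
e_iv=f_iv=h_iv=0\quad(i\le0),\qquad
e_1^{l_1+1}v=f_1^{l_2+1}v=h_1^{l_3+1}v=0,
\]
and to the requirement that $e(z)^{k+1}$ and $f(z)^{k+1}$ act by zero.

Define $\mathfrak a^{(M,N)}\subset\heis$ as above. Let
$W^{(M,N)}_k[\bl]_{m,n,d}$ be the component of degree $(m,n,d)$ of
$W_k[\bl]/\mathfrak a^{(M,N)}W_k[\bl]$. As in \cite{FKLMM2,FKLMM3}, this
component is replaced by $0$ when
\begin{equation}\label{CONV}
M=0\text{ and }n-2m<k-l_1,\qquad\text{or}\qquad
N=0\text{ and }m-2n<k-l_2.
\end{equation}
Set
\[
\chi^{(M,N)}_k[\bl](z_1,z_2,q)
=\sum_{m,n,d}\dim W^{(M,N)}_k[\bl]_{m,n,d}\;z_1^mz_2^nq^d.
\]
These characters obey the following recursion.

\begin{theorem}[{\cite[Theorem 6.1.5]{FKLMM2}}]\label{RECREL}
For $M\ge0$ and $N\ge1$,
\[
\chi^{(M,N)}_k[\bl](z_1,z_2,q)
=\sum_{a=0}^{l_3}\ \sum_{c=0}^{l_2-a}
z_1^a(qz_2)^{a+c}\,\chi^{(M,N-1)}_k[\bl'](z_1,qz_2,q),
\]
where
\begin{equation}\label{PRIMES}
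l_1'=\min(l_1+c,k)-a,\qquad l_2'=k-c,\qquad
l_3'=l_1'+l_2'-k=\min(l_1,k-c)-a.
\end{equation}
\end{theorem}

This theorem does not involve rigged partitions. It is the starting point
of \cite{FKLMM3}, where the problem is to solve the recursion. We use it
only to pass from rigged partitions to characters, in Corollary
\ref{CHAR}.

Write $[l_1,l_2]$ for $[l_1,l_2,\min(l_1,l_2)]$, and let a character with
a negative index be zero. The identities of \cite[Section 6.4]{FKLMM2}
express the $\slt$ characters as\footnote{The powers of $q$ are those
given by the shift $e_i\mapsto e_{i+1}$. The arXiv text of \cite{FKLMM3}
has $q^{-2}z^2$, and a factor $q$ in the second term. We take these for
misprints, since for $k=l=M=1$, $N=0$ they give $q^{-1}z$ in place of $z$.
None of our proofs uses \eqref{SL2}.}
\begin{equation}\label{SL2}
\chi^{(M,N)}_{k,l}=z^{-l}\Bigl(\chi_k^{(M+1,N)}[l,k-l]
-\chi_k^{(M+1,N)}[l-1,k-l-1]\Bigr)(q^{-1}z^2,z^{-2},q).
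\end{equation}

\subsection{Rigged partitions and removal of boxes}
The solution found in \cite{FKLMM3} is a sum over pairs of rigged
partitions. The difficulty lies in a lower bound which couples the
riggings of the two partitions. In \cite{FKLMM3} both sides of the
recursion are cut into subsets indexed by admissible pairs $(I,J)$, and
these decompositions are established by case analysis, induction on
colored graphs and inclusion--exclusion. The recursion is used for
cardinalities, and the grading is then recovered from a functional
realization of the dual spaces.

We do not decompose the sets. After a shift of the riggings, the lower
bounds say that three maxima, taken over the rows, do not exceed
$l_1,l_2,l_3$. We construct one bijection on all pairs of rigged
partitions, independent of $k,\bl,M,N$, and compute what it does to these
maxima. The computation rests on identities for a single rigged partition
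(Proposition \ref{ONE}), which are checked by removing one box.

Several ingredients come from earlier work. The removal of a box is a form
of the rank one step in the bijection of Kerov, Kirillov and Reshetikhin
\cite{KKR,KR}. If the length of each row is subtracted from its rigging, it
becomes Schilling's crystal operator \cite{S}. The use of concavity of
vacancy numbers is standard in that theory. Building the bijection one
partition at a time is the idea of the nested Bethe ansatz, see
\cite{KOSTY}, and piecewise linear formulas for it appear in \cite{KSY}.
Our functions $g_C,g_B$ in Section \ref{PAIRS} play the role of
$\kappa(I),\kappa(J)$ in \cite{FKLMM3}, and we do not claim that the
resulting bijection differs from the one given there. What is new is the
proof.

Section \ref{RIG} contains the definitions and the statement of the
recursion theorem (Theorem \ref{MAIN}). In Section \ref{FUN} we deduce the
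fermionic formula, and also the description of the dual spaces obtained in
\cite{FKLMM3}. Sections \ref{SINGLE} and \ref{PAIRS} prove Theorem
\ref{MAIN}. They rely only on Section \ref{DEFS} and use no result from
the literature.

\section{Rigged partitions and the recursion theorem}\label{RIG}
We introduce the sets of rigged partitions, state the recursion theorem
and derive its consequence for the characters.

\subsection{Riggings and vacancy numbers}\label{DEFS}
A {\it rigged partition} $A$ is a finite multiset of {\it rows} $(\al,r)$,
with {\it length} $\al\in\Z_{\ge1}$ and {\it rigging} $r\in\Z_{\ge0}$. We
regard $A$ as containing also an unlimited supply of {\it empty rows}
$(0,0)$. They add nothing to sums, but they take part in maxima. Let $\cR$
be the set of all rigged partitions. The {\it excess} of a row is $\al-r$.

The variable $t$ always ranges over $\Z_{\ge0}$, and $x^+=\max(x,0)$. With
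$(\al,r)$ running over $A$ and $(\beta,s)$ over $B$, set
\begin{gather*}
|A|=\sum\al,\qquad S_A(t)=\sum\min(\al,t),\qquad
\pair AB=\sum\min(\al,\beta),\\
w(A)=\max\al,\qquad\la(A)=\max(\al-r),\qquad
\la(A,B)=\max\bigl(\min(\al,\beta)-r-s\bigr).
\end{gather*}
The {\it degrees} of $A$ and of the pair $(A,B)$ are
\[
d(A)=\pair AA+\sum r,\qquad d(A,B)=d(A)+d(B)-\pair AB.
\]
We say that $A$ is {\it bounded by} a function $\phi$ if
$r+2S_A(\al)\le\phi(\al)$ for every row $(\al,r)$ of $A$. The {\it vacancy
numbers} of $(A,B)$ are
\begin{align*}
P_t&=Mt-(t-l_1)^++S_B(t)-2S_A(t),\\
Q_t&=Nt-(t-l_2)^++S_A(t)-2S_B(t).
\end{align*}

Let $R^{(M,N)}_{m,n}[\bl]$ be the set of $(A,B)\in\cR^2$ with $|A|=m$,
$|B|=n$ such that
\begin{itemize}
\item[(R1)] $w(A)\le k$ and $w(B)\le k$;
\item[(R2)] $\la(A)\le l_1$, $\la(B)\le l_2$ and $\la(A,B)\le l_3$;
\item[(R3)] $A$ is bounded by $Mt+S_B(t)$, and $B$ is bounded by
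$Nt+S_A(t)$;
\item[(R4)] $P_t\ge0$ and $Q_t\ge0$ for $1\le t\le k$.
\end{itemize}

This is the set so denoted in \cite{FKLMM3}. The riggings used there are
$\bar r=r-(\al-l_1)^+$ and $\bar s=s-(\beta-l_2)^+$. In these variables the
conditions $r,s\ge0$, (R2) and (R3) take their original form
\begin{equation}\label{ORIG}
\begin{gathered}
0\le\bar r\le P_\al,\qquad0\le\bar s\le Q_\beta,\\
\bar r+\bar s\ge\min(\al,\beta)-(\al-l_1)^+-(\beta-l_2)^+-l_3.
\end{gathered}
\end{equation}
As observed in \cite{FKLMM3}, most of (R4) is redundant.

\begin{proposition}\label{CUT}
Under {\rm(R1)--(R3)}, condition {\rm(R4)} is equivalent to
\begin{equation}\label{END}
Mk+n-2m\ge k-l_1,\qquad Nk+m-2n\ge k-l_2.
\end{equation}
The first inequality is automatic if $M\ge1$, and the second if $N\ge1$.
\end{proposition}
\begin{proof}
By \eqref{ORIG}, $P_t\ge0$ if $t$ is the length of a row of $A$, including
$t=0$. On an interval with no such length in its interior, $S_A$ is linear
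and so $P_t$ is concave. Hence $P_t\ge0$ on $[0,k]$ if and only if
$P_k\ge0$, which is the first inequality. If $M\ge1$, then $P_t$ is
nondecreasing on $[w(A),k]$, so $P_k\ge0$. The same applies to $Q_t$.
\end{proof}

\subsection{The recursion theorem}

\begin{theorem}\label{MAIN}
Let $M\ge0$ and $N\ge1$, and let $\bl'$ be given by \eqref{PRIMES}. There
is a bijection
\[
R^{(M,N)}_{m,n}[\bl]\longrightarrow
\bigsqcup_{a=0}^{l_3}\ \bigsqcup_{c=0}^{l_2-a}
R^{(M,N-1)}_{m-a,\,n-a-c}[\bl'],\qquad(A,B)\mapsto(A',B'),
\]
such that $d(A,B)=d(A',B')+n$.
\end{theorem}

Taking cardinalities gives \cite[Theorem 2.2.1]{FKLMM3}.

The proof goes as follows. In Section \ref{SINGLE} we construct a bijection
$\cR\to\Z_{\ge0}\times\cR$ which removes $\la(A)$ boxes from a rigged
partition $A$. In Section \ref{PAIRS} we apply it to both members of a
pair and obtain a bijection $(A,B)\mapsto(a,c,A',B')$ from $\cR^2$ to
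$\Z_{\ge0}^2\times\cR^2$. Theorem \ref{MAIN} is obtained by restricting
this map.

\begin{corollary}\label{CHAR}
For all $M,N\ge0$ and all $\bl$,
\[
\chi^{(M,N)}_k[\bl](z_1,z_2,q)
=\sum_{m,n}\ \sum_{(A,B)\in R^{(M,N)}_{m,n}[\bl]}z_1^mz_2^nq^{d(A,B)}.
\]
\end{corollary}
\begin{proof}
If $M=N=0$, then by \eqref{CONV} and \eqref{END} both sides are $1$ for
$l_1=l_2=k$ and $0$ otherwise. Both sides are unchanged by the exchange
$(M,l_1,z_1)\leftrightarrow(N,l_2,z_2)$. On the left this comes from the
automorphism $e_i\leftrightarrow f_i$, $h_i\mapsto-h_i$. By Theorems
\ref{RECREL} and \ref{MAIN} both sides satisfy the same recursion in $N$.
Induction on $M+N$ finishes the proof.
\end{proof}

\section{Character formulas and dual spaces}\label{FUN}
In this section we obtain from Corollary \ref{CHAR} the fermionic formula
and the structure of the dual spaces.

\subsection{The fermionic formula}
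The quantities $\pair AB$, $P_t$, $Q_t$ depend only on the underlying
partitions $\mu,\nu$ of $A,B$. Let $m_\al(\mu)$ be the number of parts of
$\mu$ equal to $\al$, and set
\[
D_{\mu,\nu}=\pair\mu\mu+\pair\nu\nu-\pair\mu\nu
+\sum_i(\mu_i-l_1)^++\sum_j(\nu_j-l_2)^+.
\]
The Gaussian polynomial $\qbin{P+m}{m}$ is understood to be zero for $P<0$.

\begin{theorem}[{\cite[Theorem 3.6.2]{FKLMM3}}]\label{FERMIONIC}
For $M,N\ge0$,
\[
\chi^{(M,N)}_k[l_1,l_2](z_1,z_2,q)
=\sum_{\mu,\nu}z_1^{|\mu|}z_2^{|\nu|}q^{D_{\mu,\nu}}
\prod_{\al=1}^k\qbin{P_\al+m_\al(\mu)}{m_\al(\mu)}
\qbin{Q_\al+m_\al(\nu)}{m_\al(\nu)},
\]
where $\mu,\nu$ run over the partitions with parts at most $k$.
\end{theorem}
\begin{proof}
For $l_3=\min(l_1,l_2)$ the last inequality in \eqref{ORIG} has a
nonpositive right side and can be dropped. We have
$d(A,B)=D_{\mu,\nu}+\sum\bar r+\sum\bar s$. For $P\ge0$, the multisets of
$m$ integers from $[0,P]$ have generating function $\qbin{P+m}{m}$. Now sum
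over the riggings in Corollary \ref{CHAR}. The pairs $(\mu,\nu)$ which
violate (R4) contribute zero to the formula.
\end{proof}

Substitution in \eqref{SL2} gives the fermionic formula for
$\chi^{(M,N)}_{k,l}$.

\subsection{Filtration of the dual space}
Nothing else in the paper depends on this subsection. We include it to
recover \cite[Theorem 3.5.7]{FKLMM3} as well. The filtration goes back to
\cite{FS}, and the plan of the proof is that of \cite{FKLMM3}. Wick's
formula \eqref{WICK} replaces the study of Serre relations made there.

Let $\theta$ be a linear form on
$W^{(M,N)}_k[\bl]_{m,n}=\bigoplus_dW^{(M,N)}_k[\bl]_{m,n,d}$. This space is
finite-dimensional by Corollary \ref{CHAR}. Put
\[
F_\theta=\theta\bigl(e(x_1)\cdots e(x_m)f(y_1)\cdots f(y_n)v\bigr).
\]
This series is symmetric in the $x_i$ and in the $y_j$, and it determines
$\theta$. Indeed, if $u=f_{j_1}\cdots f_{j_p}v$, then $h_ju=e_if_{j-i}u$
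for $i\ll0$. So the span of the vectors $e\cdots ef\cdots fv$ is stable
under the $h_j$, and is all of $W_k[\bl]$ by the PBW theorem.

Write $e_+(x)=\sum_{i\ge1}e_ix^i$, and similarly $f_+,h_+$. On $W_k[\bl]$
we have $[e(x)-e_+(x),f(y)]=\frac x{x-y}h_+(y)$, expanded in $y/x$. Moving
the $e_i$ with $i\le0$ to the right gives
\begin{equation}\label{WICK}
F_\theta=\sum_\pi\theta\Bigl(
\prod_{(i,j)\in\pi}\frac{x_i\,h_+(y_j)}{x_i-y_j}
\prod_{i\text{ unmatched}}e_+(x_i)
\prod_{j\text{ unmatched}}f_+(y_j)\,v\Bigr),
\end{equation}
where $\pi$ runs over the partial matchings between the $x_i$ and the
$y_j$. Thus $F_\theta$ is a rational function. Since $(x-y)[e(x),f(y)]=0$,
placing the $f$'s to the left of the $e$'s gives the same rational
function. The two sets of variables therefore play symmetric roles.

Let $\mu,\nu$ be partitions of $m,n$. The evaluation $\varphi_{\mu,\nu}$
divides the $x$'s into groups of sizes $\mu_1\ge\mu_2\ge\cdots$ and sets
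the variables of the $i$-th group equal to $\xi_i$. It treats the $y$'s in
the same way, using $\nu$ and variables $\eta_j$. It kills every $F_\theta$
if some part exceeds $k$. Order the pairs $(\mu,\nu)$ lexicographically,
and let $\Gamma_{\mu,\nu}$ be the space of those $F_\theta$ which are
killed by $\varphi_{\mu',\nu'}$ for all $(\mu',\nu')>(\mu,\nu)$. These
spaces filter the dual of $W^{(M,N)}_k[\bl]_{m,n}$, with successive
quotients $\varphi_{\mu,\nu}(\Gamma_{\mu,\nu})$. Set
\[
G_{\mu,\nu}=\prod_i\xi_i^{\mu_i}\prod_j\eta_j^{\nu_j}\;
\frac{\prod_{i<j}(\xi_i-\xi_j)^{2\mu_j}\prod_{i<j}(\eta_i-\eta_j)^{2\nu_j}}
{\prod_{i,j}(\xi_i-\eta_j)^{\min(\mu_i,\nu_j)}}.
\]

\begin{theorem}
The space $\varphi_{\mu,\nu}(\Gamma_{\mu,\nu})$ has as a basis the functions
\[
G_{\mu,\nu}\,{\rm Sym}\Bigl(\prod_i\xi_i^{r_i}\prod_j\eta_j^{s_j}\Bigr),
\]
of degree $d(A,B)$, one for each $(A,B)\in R^{(M,N)}_{m,n}[\bl]$ of the
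form $A=\{(\mu_i,r_i)\}$, $B=\{(\nu_j,s_j)\}$. Here {\rm Sym} symmetrizes
the variables attached to equal parts of $\mu$, and of $\nu$.
\end{theorem}
\begin{proof}
The listed functions are linearly independent, and by Corollary \ref{CHAR}
their total number, over all $(\mu,\nu)$, is
$\dim W^{(M,N)}_k[\bl]_{m,n}$. So it suffices to show that
$\varphi_{\mu,\nu}(F)$ lies in their span for $F\in\Gamma_{\mu,\nu}$. We
may assume that $\varphi_{\mu,\nu}(F)\ne0$, so that (R1) holds. Put
$H=\varphi_{\mu,\nu}(F)/G_{\mu,\nu}$. This function has the required
symmetry.

We first show that $H$ is a polynomial. By \eqref{WICK}, the only poles of
$\varphi_{\mu,\nu}(F)$ are along $\xi_i=\eta_j$, of order at most
$\min(\mu_i,\nu_j)$, and its numerator is divisible by $\xi_i^{\mu_i}$ and
$\eta_j^{\nu_j}$. For $i<j$, evaluate all groups except the $j$-th group of
$x$'s, and let $x$ belong to that group. Setting $x=\xi_i$ gives an
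evaluation for a larger pair of partitions, hence zero. Differentiate this
identity in $\xi_i$. By the symmetry of $F$ in the $\mu_i+1$ coinciding
variables, the derivative in $x$ also vanishes at $x=\xi_i$. So each of the
$\mu_j$ variables $x$ gives a factor $(x-\xi_i)^2$, and together they give
$(\xi_i-\xi_j)^{2\mu_j}$. The same holds for the $\eta$'s.

Let $\prod\xi_i^{r_i}\prod\eta_j^{s_j}$ occur in $H$. We check (R2)--(R4)
for the corresponding pair $(A,B)$. Since $f_1^{l_2+1}v=0$, the series
$f(\eta_j)^{\nu_j}v$ has order at least $2\nu_j-l_2$ in $\eta_j$. Hence
$s_j\ge\nu_j-l_2$, and symmetrically $r_i\ge\mu_i-l_1$.

Next replace one pair $\xi_i,\eta_j$ by $\epsilon\xi_i,\epsilon\eta_j$. In
\eqref{WICK} each of the $\mu_i+\nu_j$ variables involved gives a factor
$\epsilon$. One factor is lost when two of them are matched and the term
$h_1$ of $h_+$ is taken. This happens at most $l_3$ times, because $h_1$ is
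central and $h_1^{l_3+1}v=0$. The order of $G_{\mu,\nu}$ in $\epsilon$ is
$\mu_i+\nu_j-\min(\mu_i,\nu_j)$. Hence $r_i+s_j\ge\min(\mu_i,\nu_j)-l_3$,
and (R2) holds.

Finally, $\theta$ kills the image of $e_p$ for $p\ge M$, so
$\varphi_{\mu,\nu}(F)$ has degree at most $(M-1)\mu_i$ in $\xi_i$. The
degree of $G_{\mu,\nu}$ in $\xi_i$ is $2S_A(\mu_i)-S_B(\mu_i)-\mu_i$. This
and the symmetric statement give (R3). Condition (R4) follows from
Proposition \ref{CUT} and \eqref{CONV}.
\end{proof}

\section{A bijection for one rigged partition}\label{SINGLE}
We now turn to the proof of Theorem \ref{MAIN}. In this section we define a
map $\partial:\cR\to\cR$ and determine its effect on the quantities of
Section \ref{DEFS}.

\subsection{Removing a box}
Let $\cR_a=\{A\in\cR:\la(A)=a\}$, and let $A\in\cR_a$ with $a\ge1$.
{\it Select} a shortest row of excess $a$, and write it as $(p,p-a)$. Call
the other rows {\it short} if their length is less than $p$, and {\it long}
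otherwise. Define $\delta A$ by replacing the selected row by $(p-1,p-a)$
and adding $2$ to the rigging of each long row. The excesses of the rows
are then as follows:
\begin{equation}\label{TABLE}
\begin{array}{c|ccc}
&\text{short}&\text{selected}&\text{long}\\ \hline
A&\le a-1&a&\le a\\
\delta A&\le a-1&a-1&\le a-2
\end{array}
\end{equation}

\begin{lemma}
The map $\delta:\cR_a\to\cR_{a-1}$ is a bijection.
\end{lemma}
\begin{proof}
By \eqref{TABLE}, the selected row becomes a longest row of excess $a-1$ in
$\delta A$, so $\delta$ is injective. Given an element of $\cR_{a-1}$, take
a longest row of excess $a-1$, possibly empty, and write it as $(p-1,p-a)$.
The rows of length at least $p$ have excess at most $a-2$, hence rigging at
least $p-a+2\ge2$. Subtract $2$ from their riggings and replace the chosen
row by $(p,p-a)$. The result satisfies the first line of \eqref{TABLE}, so
it is a preimage.
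\end{proof}

For $A\in\cR_a$, $a\ge0$, every row of $\delta^aA$ satisfies $r\ge\al$. Set
\[
\partial A=\{(\al,r-\al):(\al,r)\in\delta^aA\}.
\]
This subtraction is a bijection $\cR_0\to\cR$. Therefore
\begin{equation}\label{BIJ}
\cR\longrightarrow\Z_{\ge0}\times\cR,\qquad A\mapsto(\la(A),\partial A)
\end{equation}
is a bijection.

\subsection{The functions $g_A$ and $\hat g_A$}
Define
\[
g_A(t)=\max_{(\al,r)\in A}\bigl(\min(\al,t)-r\bigr),\qquad
\hat g_A(t)=\max_{(\al,r)\in A}\bigl(\min(\al,t)+\al-r\bigr).
\]
The function $g_A$ starts at $g_A(0)=0$, has increments in $\{0,1\}$, and
equals $\la(A)$ for $t\ge w(A)$. Also $\hat g_A(t)\le t+\la(A)$.

\begin{proposition}\label{ONE}
Let $A\in\cR$ and $a=\la(A)$. Then
\begin{align}
S_A&=S_{\partial A}+g_A,\qquad\text{in particular }|A|=|\partial A|+a,
\label{S}\\
\hat g_A&=a+g_A+g_{\partial A},\label{HAT}\\
d(A)&=d(\partial A)+|A|,\label{DEG}\\
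t-g_A(t)&=\max\bigl(t-a,\ g_{\partial A}(t)\bigr),\label{G}\\
w(A)&=\max\bigl(w(\partial A),\ a+\la(\partial A)\bigr).\label{W}
\end{align}
\end{proposition}
\begin{proof}
If $a=0$, then $g_A=0$ and \eqref{S}--\eqref{DEG} are immediate. Let
$a\ge1$. Since $\partial A=\partial(\delta A)$, these three identities
follow by induction once we show that
\[
S_A-g_A,\qquad\hat g_A-g_A-\la(A),\qquad d(A)-|A|
\]
do not change when $A$ is replaced by $\delta A$.

Let $t<p$. Then $S(t)$ is unchanged. The selected row contributes
$t-(p-a)$ to $g(t)$ before and after. The long rows contribute no more,
since their riggings are at least $p-a$. So $g(t)$ is unchanged. The
selected row also shows that $\hat g(t)=t+\la$ before and after.

Let $t\ge p$. Then $S(t)$ drops by $1$. The selected row shows that
$g(t)=\la$ before and after, so $g(t)$ drops by $1$. In $\hat g(t)$ the
contribution of the selected row drops from $p+a$ to $p+a-2$, those of the
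long rows drop by $2$, and those of the short rows are at most $p+a-2$. So
$\hat g(t)$ drops by $2$.

If there are $j$ long rows, then $\pair AA$ drops by $2j+1$ and the sum of
the riggings rises by $2j$. So $d(A)$ drops by $1$, as does $|A|$. This
proves \eqref{S}--\eqref{DEG}.

By \eqref{HAT}, the identity \eqref{G} says that equality holds in at least
one of $g_A(t)\le a$ and $\hat g_A(t)\le t+a$. We have seen that it holds
in the first if $a=0$ or $t\ge p$, and in the second if $t<p$.

Finally, $w(A)\le t$ means $S_A(t)=|A|$. By \eqref{S} this means
$w(\partial A)\le t$ and $g_A(t)=a$. When $w(\partial A)\le t$, the
identity \eqref{G} shows that $g_A(t)=a$ if and only if
$t\ge a+\la(\partial A)$. This is \eqref{W}.
\end{proof}

\subsection{Upper bounds on the riggings}

\begin{proposition}\label{BOUND}
Let $\phi:\Z_{\ge0}\to\Z$ be concave and nondecreasing, and let
$w(A)\le k$. Then $A$ is bounded by $\phi(t)+t$ if and only if $\partial A$
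is bounded by $\phi$ and $\phi(k)-2|\partial A|\ge\la(A)$.
\end{proposition}
\begin{proof}
We write ``bounded'' for ``bounded by $\phi(t)+t$''. Put $a=\la(A)$ and
$V_A(t)=\phi(t)-2S_A(t)+\la(A)$. Then $A$ is bounded if and only if each of
its rows satisfies
\begin{equation}\label{ROW}
V_A(\al)\ge\la(A)-(\al-r).
\end{equation}
By \eqref{S}, the last condition in the statement is $V_A(k)\ge0$. It holds
if $A$ is bounded, because then $V_A(k)\ge V_A(w(A))\ge0$. Moreover,
$\partial A$ is bounded by $\phi$ if and only if $\delta^aA$ is bounded. So
we assume $V_A(k)\ge0$ and show, by induction on $a$, that $A$ is bounded
if and only if $\delta^aA$ is.

For $a\ge1$ we have
\[
V_{\delta A}(t)=V_A(t)-1\quad(t<p),\qquad
V_{\delta A}(t)=V_A(t)+1\quad(t\ge p).
\]
In particular $V_{\delta A}(k)\ge1$, so it is enough to compare $A$ with
$\delta A$. For the short and long rows, \eqref{ROW} is the same condition
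in $A$ and in $\delta A$. Assume that it holds for these rows. For the
selected row we must show that
\[
V_A(p)\ge0\iff V_{\delta A}(p-1)\ge0.
\]

Let $i\le p-1$ be the greatest length of a short row, possibly $0$. Then
$V_A$ is concave on $[i,p]$, and $V_A(i)\ge1$ by \eqref{TABLE} and
\eqref{ROW}. So $V_A(p)\ge0$ implies $V_A(p-1)>0$, that is,
$V_{\delta A}(p-1)\ge0$.

Let $j\ge p$ be the least length of a long row, or $j=k$ if there is none.
Then $V_{\delta A}$ is concave on $[p-1,j]$, and $V_{\delta A}(j)\ge1$. So
$V_{\delta A}(p-1)\ge0$ implies $V_{\delta A}(p)>0$, that is, $V_A(p)\ge0$.
\end{proof}

\section{The bijection for pairs of rigged partitions}\label{PAIRS}
In this section we apply $\partial$ to both members of a pair and complete
the proof of Theorem \ref{MAIN}.

\subsection{Construction}
Given $(C,B)\in\cR^2$, set $a=\la(C)$, $b=\la(B)$, $c=b-a$, and
\begin{equation}\label{MAP}
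\begin{aligned}
A&=\{(\al,\ r-\al+g_B(\al)):(\al,r)\in C\},\\
A'&=\partial C,\\
B'&=\{(\beta,\ s-g_C(\beta)):(\beta,s)\in\partial B\}.
\end{aligned}
\end{equation}
At this point $c$ and the riggings of $A$ and $B'$ may be negative.

\begin{proposition}\label{TWO}
We have $A\in\cR$ if and only if $c\ge0$ and $B'\in\cR$. The resulting
correspondence $(A,B)\mapsto(a,c,A',B')$ is a bijection
$\cR^2\to\Z_{\ge0}^2\times\cR^2$.
\end{proposition}
\begin{proof}
If a function $\psi$ has increments in $\{0,1\}$, then
$\min(\al,t)-\psi(t)$ is largest at $t=\al$. So for $X\in\cR$ we have
$g_X\le\psi$ if and only if $\al-r\le\psi(\al)$ for all $(\al,r)\in X$. We
use this for $\psi=g_B$ and for $\psi(t)=t-g_C(t)$. Together with \eqref{G}
for $B$, it gives
\begin{align*}
A\in\cR&\iff g_C\le g_B\\
&\iff a\le b\text{ and }g_{\partial B}(t)\le t-g_C(t)\text{ for all }t\\
&\iff c\ge0\text{ and }B'\in\cR.
\end{align*}
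Every $(A,B)\in\cR^2$ comes from exactly one $(C,B)\in\cR^2$, because
$g_B(\al)\le\al$. So does every $(a,c,A',B')\in\Z_{\ge0}^2\times\cR^2$.
Indeed, $(a,A')$ gives $C$ by \eqref{BIJ}. Then $B'$ gives $\partial B$,
which lies in $\cR$ because $g_C\ge0$. Finally $(a+c,\partial B)$ gives $B$
by \eqref{BIJ}.
\end{proof}

For example, if $A=\{(2,0)\}$ and $B=\{(3,1),(1,0)\}$, then
$C=\partial B=\{(2,1)\}$, $a=c=1$, $A'=\{(1,0)\}$ and $B'=\{(2,0)\}$.

\begin{proposition}\label{STAT}
Under this bijection $|A|=|A'|+a$, $|B|=|B'|+a+c$, and
\begin{align}
\la(A,B)&=a,\qquad\la(B)=a+c,\label{L23}\\
\la(A)&=a+\max\bigl(\la(A')-c,\ \la(A',B')\bigr),\label{L1}\\
w(A)&=\max\bigl(w(A'),\ a+\la(A')\bigr),\label{WA}\\
w(B)&=\max\bigl(w(B'),\ c+\la(B'),\ a+c+\la(A',B')\bigr),\label{WB}\\
d(A,B)&=d(A',B')+|B|.\label{DD}
\end{align}
\end{proposition}
\begin{proof}
The row lengths of $A$ and $C$ agree, and so do those of $B'$ and
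$\partial B$. Hence \eqref{S} gives the sizes, and \eqref{W} gives
\eqref{WA}. For any $X,Y\in\cR$ we have
\[
\la(X,Y)=\max_{(\al,r)\in X}\bigl(g_Y(\al)-r\bigr)
=\max_{(\beta,s)\in Y}\bigl(g_X(\beta)-s\bigr).
\]
With \eqref{MAP} this gives $\la(A,B)=\la(C)$, and so \eqref{L23}.

By \eqref{MAP} and by \eqref{G} for $B$,
\[
\la(A)=\max_{(\al,r)\in C}
\Bigl(\al-r+\max\bigl(\al-b,\ g_{\partial B}(\al)\bigr)\Bigr).
\]
We evaluate the two terms by \eqref{HAT} for $C$. For large $t$ that
identity reads $\max_C(2\al-r)=2a+\la(A')$, so the first term gives
$a-c+\la(A')$. After exchanging two maxima, the second term gives
\[
\max_{(\beta,s)\in\partial B}\bigl(\hat g_C(\beta)-s\bigr)
=a+\max_{(\beta,s)\in\partial B}\bigl(g_{A'}(\beta)+g_C(\beta)-s\bigr)
=a+\la(A',B').
\]
This proves \eqref{L1}. Similarly, \eqref{G} for $C$ gives
\[
\la(\partial B)=\max_{(\beta,s)\in B'}\bigl(\beta-g_C(\beta)-s\bigr)
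=\max\bigl(\la(B')-a,\ \la(A',B')\bigr),
\]
and \eqref{WB} follows from \eqref{W} for $B$.

By \eqref{S} we have $g_B=S_B-S_{B'}$ and $g_C=S_A-S_{A'}$. Summing the
changes of the riggings in \eqref{MAP}, we get
\begin{align*}
d(A)&=d(C)-|C|+\pair AB-\pair A{B'},\\
d(\partial B)&=d(B')+\pair A{B'}-\pair{A'}{B'}.
\end{align*}
By \eqref{DEG}, $d(C)-|C|=d(A')$ and $d(\partial B)=d(B)-|B|$. Adding the
two lines gives \eqref{DD}.
\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}
We restrict the bijection of Proposition \ref{TWO}. Let $m=|A|$, $n=|B|$,
$m'=m-a$ and $n'=n-a-c$. By \eqref{L23}--\eqref{WB}, the pair $(A,B)$
satisfies (R1) and (R2) if and only if $a\le l_3$, $a+c\le l_2$,
$w(A')\le k$, $w(B')\le k$, and
\[
\la(A')\le\min(l_1+c,k)-a,\qquad\la(B')\le k-c,\qquad
\la(A',B')\le\min(l_1,k-c)-a.
\]
This says that $(a,c)$ is in the range of the theorem and that $(A',B')$
satisfies (R1) and (R2) for $\bl'$. We assume these conditions from now on.

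By \eqref{MAP} and \eqref{S}, $A$ is bounded by $Mt+S_B(t)$ if and only if
$C$ is bounded by $Mt+S_{B'}(t)+t$. By Proposition \ref{BOUND} this is
equivalent to
\begin{equation}\label{BA}
A'\text{ is bounded by }Mt+S_{B'}(t),\qquad Mk+n'-2m'\ge a.
\end{equation}
Since $N\ge1$, the same proposition shows that $B$ is bounded by
$Nt+S_A(t)$ if and only if $\partial B$ is bounded by $(N-1)t+S_A(t)$ and
$(N-1)k+m-2n'\ge a+c$. By \eqref{MAP} and \eqref{S} this is equivalent to
\begin{equation}\label{BB}
B'\text{ is bounded by }(N-1)t+S_{A'}(t),\qquad(N-1)k+m'-2n'\ge c.
\end{equation}
Given (R3), Proposition \ref{CUT} reduces (R4) for $(A,B)$ to
$Mk+n-2m\ge k-l_1$, that is, to
\begin{equation}\label{BC}
Mk+n'-2m'\ge k-l_1+a-c.
\end{equation}

Now $\max(a,\,k-l_1+a-c)=k-l_1'$ and $c=k-l_2'$. So \eqref{BA}--\eqref{BC}
together are exactly (R3) and \eqref{END} for $(A',B')$, with the
parameters $M$, $N-1$, $\bl'$. By Proposition \ref{CUT} again,
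$(A,B)\in R^{(M,N)}_{m,n}[\bl]$ if and only if
$(A',B')\in R^{(M,N-1)}_{m',n'}[\bl']$. The statement on degrees is
\eqref{DD}.\qed

\end{document}
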